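\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\,dV}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Met}{\mathcal{M}_1}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}
\begin{center}
{\LARGE\bfseries A short proof of the stability criterion\\[1mm] for Einstein metrics under Ricci flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
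\end{center}

\begin{abstract}
We give a short proof of Kröncke's theorems, which decide the dynamical stability of a compact Einstein metric from the Yamabe functional and the first eigenvalue of the Laplacian. Stability follows from an elementary monotonicity formula for the total scalar curvature minus a multiple of the variance of the scalar curvature. Instability follows from a single locally defined entropy. Both arguments are independent of the sign of the Einstein constant. We also obtain the instability of the complex projective space in a few lines.
\end{abstract}

\section{Introduction}
Let $M^n$, $n\geq3$, be a closed connected manifold. Hamilton's volume-normalized Ricci flow \cite{Ham82} is the equation
\begin{equation}\label{flow}
\dot g=-2\ric_g+\frac2n r_g\, g,\qquad r_g=\frac1{\vol(M,g)}\int_M\scal_g\dv_g .
\end{equation}
Its fixed points are the Einstein metrics. The behaviour of the flow near them was studied under a positivity assumption by Ye \cite{Ye93}, and for integrable Ricci-flat metrics in \cite{GIK02,Ses06,Has12}. Haslhofer and Müller \cite{HM14} settled the Ricci-flat case in terms of Perelman's $\lambda$-functional. Kröncke \cite{Kro20} then found a criterion for all Einstein metrics, in terms of the Yamabe functional
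\[
Y(g)=\inf_{\tilde g\in[g]}\vol(M,\tilde g)^{2/n-1}\int_M\scal_{\tilde g}\dv_{\tilde g}.
\]
We use his notions of stability. As in his work, local maxima refer to the $C^{2,\alpha}$-topology.

\begin{defn}
An Einstein metric $g_E$ is \emph{dynamically stable} if for each $k\geq3$, each $C^k$-neighbourhood $\mathcal U$ of $g_E$ contains a $C^{k+2}$-neighbourhood $\mathcal V$ with the following property: solutions of \eqref{flow} starting in $\mathcal V$ exist for all $t\geq0$ and, modulo diffeomorphisms, converge to Einstein metrics in $\mathcal U$.

It is \emph{dynamically unstable} if some nontrivial solution of \eqref{flow} on $(-\infty,0]$ tends to $g_E$ modulo diffeomorphisms as $t\to-\infty$.
\end{defn}

Throughout, $\ric_{g_E}=\mu g_E$, and $\lambda$ is the smallest nonzero eigenvalue of the Laplacian of $g_E$. As in \cite{Kro20}, round spheres are excluded. The main theorems of that paper are the following two.

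\begin{thm}[Dynamical stability]\label{Thm1}
If $g_E$ is a local maximizer of $Y$ and $\lambda>2\mu$, then $g_E$ is dynamically stable. Moreover, the solutions starting in $\mathcal V$ themselves stay in $\mathcal U$ and converge in $C^\infty$ at a polynomial rate.
\end{thm}

\begin{thm}[Dynamical instability]\label{Thm2}
If $g_E$ is not a local maximizer of $Y$, or if $\lambda<2\mu$, then $g_E$ is dynamically unstable.
\end{thm}

Theorem \ref{Thm1} is slightly stronger than the original, where the diffeomorphisms are removed only under an integrability assumption.

The proof in \cite{Kro20} has three cases. The Ricci-flat case rests on \cite{HM14}, the negative case on the expander entropy, and the positive case on the shrinker entropy, with details in Kröncke's thesis. Its technical core is to show that an entropy has a local maximum when $Y$ does. This takes uniform Sobolev estimates for two variations of the minimizer and for three variations of the entropy. The recent survey \cite{Kro25} describes the same route.

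We avoid this step altogether. If $\lambda>2\mu$ and $K$ is large, the explicit functional
\begin{equation}\label{defP}
P(g)=r_g-K\int_M(\scal_g-r_g)^2\dv_g
\end{equation}
on metrics of unit volume is nondecreasing along \eqref{flow} near $g_E$, and it satisfies $P\leq Y$ there. Each of these facts takes a few lines (Section \ref{secP}). So no entropy is needed for stability. Theorem \ref{Thm2} includes metrics with $\lambda=2\mu$, and there we do need one. However, we only have to find some nearby metrics at which it is larger than at $g_E$, and its first variation suffices for that (Section \ref{secW}). One Łojasiewicz--Simon inequality, for an explicit functional, serves both theorems. The same first variation also gives the remaining instability results of \cite{Kro20}.

\begin{thm}[Dynamical instability]\label{Thm3}
If $\mu>0$ and some function $v$ satisfies $\Delta v=2\mu v$ and $\int_Mv^3\dv\neq0$, then $g_E$ is dynamically unstable.
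\end{thm}

\begin{cor}\label{CPn}
The Fubini--Study metric on $\CP^m$ is dynamically unstable for $m\geq2$.
\end{cor}

To our knowledge, the use of $P$ is new. The following ingredients are not. The passage to metrics of constant scalar curvature through \cite{Koi79,BWZ04} is taken from \cite{Kro20}. The functional $\W$ of Section \ref{secW} is Perelman's \cite{Per02} with the scale parameter eliminated. It is his $\mathcal F$-functional times the Shannon entropy power, cf.\ \cite{LL20}. Kotschwar \cite{Kot20} treats the three signs together at a fixed scale. The implicit function theorem is applied to the potential in \cite{SW15,Kro20}, and the threshold $2\mu$ appears in \cite{CHI04}. Section \ref{secLS} is Simon's method \cite{Sim83} in the gauge of Ebin \cite{Eb70}, as in \cite{CM14,SW15,HM14}. Section \ref{secdyn} follows the argument of Haslhofer and Müller \cite{HM14}, see also \cite{SW15}. Knopf and Sesum \cite{KS19} gave another proof of Corollary \ref{CPn}. No result of \cite{Kro20} or \cite{HM14} is assumed below.

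\section{Notation and conventions}
We put $\Delta=-\tr\nabla^2$. The divergence $\delta=-\tr\nabla$ has formal adjoint $\delta^*$, and $2\delta^*\omega=\mathcal L_{\omega^\sharp}g$. The variations in the direction $h$ are \cite[1.174, 1.186]{Bes08}
\begin{equation}\label{var}
\begin{gathered}
\ric'=\tfrac12\nabla^*\nabla h-\delta^*\delta h-\tfrac12\nabla^2\tr h+R*h,\\
\scal'=\Delta\tr h+\delta\delta h-\langle\ric,h\rangle,\qquad dV'=\tfrac12\tr h\dv,
\end{gathered}
\end{equation}
where $R*h$ is of order zero in $h$.

Let $\Met$ be the set of smooth metrics of unit volume. The flow preserves $\Met$, and we scale so that $g_E\in\Met$. We write
\[
s=\scal-r,\qquad T=\ric-\frac rn g .
\]
Thus $\tr T=s$, and \eqref{flow} reads $\dot g=-2T$. Norms are taken with respect to $g_E$ unless a metric is indicated, as in $C^m(g)$. We fix $\alpha\in(0,1)$. The words ``near $g_E$'' refer to $C^{2,\alpha}$, and
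\[
\dist(g)=\inf_{\varphi\in\mathrm{Diff}(M)}\|\varphi^*g-g_E\|_{C^{2,\alpha}}.
\]
Positive constants $c,C$ may change from line to line. Apart from Schauder theory, we use the following classical results.

\begin{itemize}
\item[(F1)] (Lichnerowicz, Obata \cite{Ob62}.) We have $\lambda>\frac{n\mu}{n-1}$. Since $\lambda>0$, also $\lambda>\mu$.
\item[(F2)] Each $g\in\Met$ near $g_E$ is conformal to a metric $\hat g\in\Met$ of constant scalar curvature, and $\hat g\to g_E$ in $C^{2,\alpha}$ as $g\to g_E$. This follows from (F1) and the implicit function theorem \cite{Koi79,LPZ12}. Metrics of constant scalar curvature near $g_E$ are Yamabe minimizers \cite[Theorem C]{BWZ04}. Hence $Y(g)=\scal_{\hat g}$, and $Y(g_E)=n\mu$.
\item[(F3)] (Łojasiewicz \cite{Loj65}.) If $\Gamma$ is real analytic near the origin of a finite-dimensional space, there is a $\sigma\in(\frac12,1)$ with $|\Gamma-\Gamma(0)|^\sigma\leq C|\nabla\Gamma|$ near the origin.
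\item[(F4)] (Interpolation \cite[Section 12]{Ham82}.) On a set of tensors which is bounded in every $C^l$, we have $\|A\|_{C^m}\leq C(m,\eta)\|A\|_{L^2}^{1-\eta}$ for all $m$ and all $\eta\in(0,1)$.
\end{itemize}
Two standard estimates for the flow are recalled in the appendix.

\section{A monotone modification of the total scalar curvature}\label{secP}
In this section $\lambda>2\mu$, and $P$ is the functional \eqref{defP} on $\Met$. Note that $P(g_E)=n\mu$.

\begin{prop}[Monotonicity of $P$]\label{monP}
Let $K\geq(\lambda-2\mu)^{-1}$. Then, along \eqref{flow} and near $g_E$,
\[
\frac{d}{dt}P\geq\int_M|T|^2\dv .
\]
\end{prop}

\begin{proof}
By \eqref{var} and the Bianchi identity $\delta T=-\frac12ds$, we have
\[
\partial_t\,\scal=-\Delta s+\frac{2r}{n}s+2|T|^2,\qquad\partial_t\,dV=-s\dv .
\]
Since $\int_Ms\dv=0$, it follows that
\begin{align*}
\dot r&=2\int_M|T|^2\dv-\int_Ms^2\dv,\\
\frac d{dt}\int_Ms^2\dv&=-2\int_M\Big(|\nabla s|^2-\frac{2r}ns^2\Big)dV+\int_Ms\,(4|T|^2-s^2)\dv .
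\end{align*}
Let $\lambda_g$ be the smallest nonzero eigenvalue of $\Delta_g$, which is continuous in $g$. Using $s^2\leq n|T|^2$, we get
\[
\dot P\geq\big(2-K(n+4)\|s\|_{C^0}\big)\int_M|T|^2\dv+\Big(2K\Big(\lambda_g-\frac{2r}n\Big)-1\Big)\int_Ms^2\dv .
\]
Near $g_E$, the first coefficient is at least $1$ and the second is positive.
\end{proof}

\begin{prop}\label{PY}
If $K$ is large enough, then $P(g)\leq Y(g)$ for all $g\in\Met$ near $g_E$.
\end{prop}

\begin{proof}
Put $b=\frac{4(n-1)}{n-2}$ and $p=\frac{2n}{n-2}$. By (F2), a minimizer in $[g]$ has the form $(1+v)^{4/(n-2)}g$, where $\int_Mv\dv_g=0$ and $\|v\|_{C^0}=o(1)$ as $g\to g_E$. Therefore
\[
Q\cdot Y(g)=r+\int_M\big(b|\nabla v|^2+2sv+\scal\,v^2\big)dV,
\]
where
\[
Q=\Big(\int_M(1+v)^p\dv\Big)^{2/p}=1+(p-1+o(1))\int_Mv^2\dv\geq1 .
\]
We subtract $Qr$ and use $p-2=\frac b{n-1}$. By (F1), there is a $c>0$ independent of $g$ such that
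\begin{align*}
Q\cdot(Y(g)-r)&=b\int_M\Big(|\nabla v|^2-\Big(\frac{n\mu}{n-1}+o(1)\Big)v^2\Big)dV+2\int_Msv\dv\\
&\geq\int_M(cv^2+2sv)\dv\geq-\frac1c\int_Ms^2\dv .
\end{align*}
As $Q\geq1$, any $K\geq1/c$ will do.
\end{proof}

From now on, $K$ is fixed so that both propositions hold.

\section{The local entropy}\label{secW}
We now drop the assumption on $\lambda$. For a metric $g$ and a function $f$, let $Z=\int_Me^{-f}\dv$ and $d\rho=Z^{-1}e^{-f}\dv$. Define
\[
F=\int_M(\scal+|\nabla f|^2)\,d\rho,\qquad N=\log Z+\int_Mf\,d\rho,\qquad\W(g,f)=Fe^{2N/n}.
\]
The functional $\W$ is unchanged by diffeomorphisms, by rescaling $g$, and by adding constants to $f$. Put
\[
G=\ric+\nabla^2f-\frac Fng,\qquad H=\scal-2\Delta f-|\nabla f|^2+\frac{2F}nf-\mathrm{const},
\]
with the constant chosen so that $\int_MH\,d\rho=0$. Integration by parts gives $\int_M\tr G\,d\rho=0$. For $g\in\Met$ and $f=0$, we simply have
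\begin{equation}\label{fzero}
\W=r,\qquad G=T,\qquad H=s .
\end{equation}

\begin{lem}[First variation of $\W$]\label{firstW}
We have
\[
\W'(h,v)=e^{2N/n}\int_M\Big(-\langle G,h\rangle+\big(\tfrac12\tr h-v\big)H\Big)d\rho .
\]
\end{lem}

\begin{proof}
Neither side changes if constants are added to $f$ or $v$, so we may assume $Z=1$ along the variation. Then $(d\rho)'=w\,d\rho$, where $w=\frac12\tr h-v$ satisfies $\int_Mw\,d\rho=0$. Perelman's formula \cite[1.1]{Per02} states that
\[
F'=\int_M\Big(-\langle\ric+\nabla^2f,h\rangle+w\,(\scal-2\Delta f-|\nabla f|^2)\Big)d\rho .
\]
Moreover $N'=\int_M(v+wf)\,d\rho=\int_M(\frac12\tr h+wf)\,d\rho$. Now form $F'+\frac{2F}nN'$.
\end{proof}

\begin{lem}\label{fg}
For $g$ near $g_E$, the equation $H(g,f)=0$ has a solution $f_g$, unique up to constants among functions which are small in $C^{2,\alpha}$. Normalized by $\int_Mf_g\dv_{g_E}=0$, it depends smoothly on $g$ in $C^{2,\alpha}$. If $g$ ranges over a set which is bounded in every $C^m$, so does $f_g$. If $\scal_g$ is constant, then $f_g=0$.
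\end{lem}

\begin{proof}
The function $H$ vanishes if and only if it is constant. Modulo constants, its derivative in $f$ at $(g_E,0)$ is $-2(\Delta-\mu)$. By (F1), this is an isomorphism $C^{2,\alpha}/\mathbb R\to C^{0,\alpha}/\mathbb R$, so the implicit function theorem applies. The higher bounds follow by applying Schauder estimates repeatedly to $H=0$. The last claim follows from uniqueness.
\end{proof}

The Hölder norms defined by the metrics near $g_E$ are uniformly equivalent. So, on a smaller neighbourhood, uniqueness shows that $f_{\varphi^*g}=\varphi^*f_g$ up to a constant, and likewise that $f_g$ is unchanged by rescaling $g$. Hence the \emph{local entropy}
\[
\Lambda(g)=\W(g,f_g)
\]
is defined whenever $\dist(g)$ is small. It is invariant under diffeomorphisms and rescaling, and $\Lambda(g_E)=n\mu$. Since $H=0$, Lemma \ref{firstW} gives
\begin{equation}\label{firstL}
\Lambda'(h)=-e^{2N/n}\int_M\langle G,h\rangle\,d\rho .
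\end{equation}
By invariance, $\Lambda'(g)=\Lambda'(\nabla^2f_g)=0$. Thus, along \eqref{flow},
\begin{equation}\label{monL}
\frac d{dt}\Lambda=\Lambda'(-2T)=\Lambda'(-2G)=2e^{2N/n}\int_M|G|^2\,d\rho .
\end{equation}

\begin{lem}\label{conf}
Let $v\neq0$ satisfy $\Delta v=\kappa v$ with $\kappa>0$. Put $g_t=e^{2tv}g_E$ and $f=f_{g_t}$. Then
\[
f=atv+O(t^2)\ \text{ in }C^{2,\alpha},\qquad a=\frac{(n-1)\kappa-n\mu}{\kappa-\mu}>0,
\]
and, with $\bar v=\int_Mv\,d\rho$,
\begin{equation}\label{confL}
\frac d{dt}\Lambda(g_t)=-2e^{2N/n}\int_M\Big(\langle\nabla v,\nabla f\rangle_{g_t}-\frac{2F}n(v-\bar v)f\Big)d\rho .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{var}, $\scal'=2((n-1)\kappa-n\mu)v$ at $t=0$. Differentiating $H=0$ shows that $2(\Delta-\mu)f'-\scal'$ is constant, so $f'=av$. We have $a>0$ by (F1).

Since $H=0$,
\[
\tr G=\scal-\Delta f-F=\Delta f+|\nabla f|^2-\frac{2F}nf+\mathrm{const}.
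\]
By \eqref{firstL} and $\int_M\tr G\,d\rho=0$, the derivative of $\Lambda(g_t)$ is $-2e^{2N/n}\int_M(v-\bar v)\tr G\,d\rho$. An integration by parts gives \eqref{confL}.
\end{proof}

\begin{prop}\label{notmax}
If $g_E$ is not a local maximizer of $Y$, or if $\lambda<2\mu$, then $g_E$ is not a local maximizer of $\Lambda$.
\end{prop}

\begin{proof}
In the first case there are $g_i\to g_E$ in $\Met$ with $Y(g_i)>n\mu$. By (F2) and Lemma \ref{fg}, $\hat g_i\to g_E$ and $\Lambda(\hat g_i)=\scal_{\hat g_i}=Y(g_i)>n\mu$. In the second case, Lemma \ref{conf} with $\kappa=\lambda$ gives
\[
\frac d{dt}\Lambda(g_t)=2a(2\mu-\lambda)\,t\int_Mv^2\dv+O(t^2),
\]
which is positive for small $t>0$.
\end{proof}

\section{A Łojasiewicz--Simon inequality}\label{secLS}
We treat $g$ and $f$ as independent variables, so that the minimizer plays no role and the linearization is a differential operator up to finite rank. For the stability theorem only the case $f=0$ is used. By \eqref{fzero}, that case is an inequality for the total scalar curvature.

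\begin{thm}[Łojasiewicz--Simon inequality for $\W$]\label{LS}
There are $\sigma\in(\frac12,1)$ and $C>0$ such that
\[
|\W(g,f)-n\mu|^\sigma\leq C\big(\|G\|_{C^1}+\|H\|_{C^1}\big)
\]
for all smooth pairs $(g,f)$ with $\|g-g_E\|_{C^5}$ and $\|f\|_{C^{2,\alpha}}$ sufficiently small.
\end{thm}

\begin{proof}
In this proof, differential operators and $L^2$-products refer to $g_E$.

\emph{Step 1: an elliptic functional.} For small $x=(h,w)\in C^{2,\alpha}$, put
\[
U(x)=\W\big(g_E+h,\tfrac12\tr h-w\big)-\frac12\int_M|\delta h|^2\dv .
\]
By Lemma \ref{firstW}, the $L^2$-gradient of $U$ is
\[
J(x)=B_x(G,H)-(\delta^*\delta h,0),
\]
where $B_x$ is a bundle map with $C^{2,\alpha}$-coefficients and $B_0(G,H)=(-G,H)$. Both $U$ and $J\colon C^{2,\alpha}\to C^{0,\alpha}$ are analytic, being built from derivatives, products, inverses, roots, $\exp$, $\log$ and integrals. Since $G$ and $H$ vanish at $x=0$, we have $J(0)=0$. By \eqref{var}, the derivative $L=J'(0)$ is
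\[
L(h,w)=\big(-\tfrac12\nabla^*\nabla h+\nabla^2w,\ \delta\delta h+2\Delta w\big)+\text{terms of order zero or of finite rank}.
\]
The displayed operator is formally self-adjoint. Its symbol at a unit covector $\xi$ is
\[
(h,w)\mapsto\big(-\tfrac12h-w\,\xi\otimes\xi,\ 2w-h(\xi,\xi)\big).
\]
This is injective: if the first entry vanishes, the second equals $4w$. So $L$ is Fredholm of index zero. Being a Hessian, $L$ is also symmetric. If $\Pi$ denotes the $L^2$-projection onto $\ker L$, then $L+\Pi$ is therefore injective, and hence an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$.

\emph{Step 2: reduction to finite dimensions.} By the inverse function theorem, $J+\Pi$ has an analytic inverse $\Psi$ near $0$. For small $x$ and $\tau\in[0,1]$, put $x_\tau=\Psi(\Pi x+\tau J(x))$ and $j=\|J(x)\|_{C^{0,\alpha}}$. Then $x_1=x$ and $\|\partial_\tau x_\tau\|_{C^{2,\alpha}}\leq Cj$. Consequently
\[
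\|J(x_\tau)\|_{C^{0,\alpha}}\leq Cj,\qquad|U(x)-U(x_0)|\leq Cj^2 .
\]
The function $\Gamma=U\circ\Psi$ on $\ker L$ is analytic, with $\Gamma(0)=n\mu$ and $\Gamma(\Pi x)=U(x_0)$. By the chain rule, $|\nabla\Gamma(\Pi x)|\leq C\|J(x_0)\|_{C^{0,\alpha}}\leq Cj$. So (F3) gives
\begin{equation}\label{LSU}
|U(x)-n\mu|^\sigma\leq Cj^{2\sigma}+Cj\leq C\|J(x)\|_{C^{0,\alpha}} .
\end{equation}

\emph{Step 3: choice of gauge.} For a small vector field $X$, let $\varphi_X(q)=\exp_qX(q)$. Consider the $C^1$-map
\[
C^5\times C^{3,\alpha}\to C^{1,\alpha},\qquad(g,X)\mapsto\delta(\varphi_X^*g).
\]
Its values are orthogonal to the Killing fields of $g_E$. Its $X$-derivative at $(g_E,0)$ is $2\delta\delta^*$, which is an isomorphism between the orthogonal complements of the Killing fields. So for $g$ close to $g_E$ in $C^5$, there is a small $X$ with $\delta(\varphi_X^*g)=0$.

The pair $(\varphi_X^*g,\varphi_X^*f)$ then corresponds to a small $x=(h,w)$ with $\delta h=0$. For this $x$ we have $U(x)=\W(g,f)$ and $J(x)=B_x(\varphi_X^*G,\varphi_X^*H)$. The theorem follows from \eqref{LSU}.
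\end{proof}

\section{Dynamical stability and instability}\label{secdyn}
We consider two pairs, each consisting of a functional $\Phi$ on $\Met$ and a tensor $A$:
\[
(\Phi,A)=(P,\,T)\quad\text{if }\lambda>2\mu,\qquad\qquad(\Phi,A)=(\Lambda,\,T+\nabla^2f_g)\quad\text{in general}.
\]
Along a solution of \eqref{flow}, we write $D(t)=\Phi(g(t))-n\mu$.

\begin{lem}[Length estimate]\label{length}
For either pair and all small $\epsilon>0$, there are $\beta\in(\frac12,1)$, $\theta>0$ and constants $c,C_m$ with the following property. Let $g(t)\in\Met$ solve \eqref{flow} with $\dist(g(t))<\epsilon$ on $[t_0-1,t_1]$, and suppose that $D$ does not change sign on $[t_0,t_1]$. Then $\dot D\geq c|D|^{2\beta}$ on $[t_0,t_1]$, and for every $m$,
\[
\int_{t_0}^{t_1}\|A\|_{C^m(g(t))}\,dt\leq C_m\,\big||D(t_1)|^\theta-|D(t_0)|^\theta\big| .
\]
\end{lem}

\begin{proof}
Fix $t\in[t_0,t_1]$. By Lemma \ref{short} (ii) and diffeomorphism invariance, we may assume $\|g(t)-g_E\|_{C^m}\leq C_m\epsilon$ for all $m$. Then the norms of $g(t)$ and $g_E$ are uniformly equivalent, and $A$ is bounded in every $C^m$ (for the second pair, by Lemma \ref{fg}). We claim that
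\begin{equation}\label{two}
\dot D\geq c\|A\|_{L^2}^2,\qquad|D|^\sigma\leq C\|A\|_{C^1}.
\end{equation}

For the first pair, the first inequality is Proposition \ref{monP}. The second follows from Theorem \ref{LS} with $f=0$, because $|D|\leq|r-n\mu|+C\|T\|_{C^0}^2$ and $2\sigma>1$.

For the second pair, $A-G=\frac{F-r}ng$. Since $\int_M\tr A\dv=0=\int_M\tr G\,d\rho$, we have
\[
F-r=\int_M\tr A\,d\rho=-\int_M\tr G\dv .
\]
So $A$ and $G$ have comparable norms, and \eqref{two} follows from \eqref{monL} and Theorem \ref{LS} with $H=0$.

Choose $\eta>0$ so small that $\beta=\sigma/(1-\eta)$ satisfies $\theta:=1-\beta(1+\eta)>0$. By (F4) and \eqref{two}, $|D|^\beta\leq C\|A\|_{L^2}$. This gives $\dot D\geq c|D|^{2\beta}$. Where $D\neq0$, it also gives
\[
\Big|\frac d{dt}|D|^\theta\Big|=\theta|D|^{-\beta(1+\eta)}\dot D\geq c\|A\|_{L^2}^{1-\eta}\geq c(m)\|A\|_{C^m},
\]
by (F4) again. The function $D$ is monotone, and on an interval where it vanishes we have $A=0$ by \eqref{two}. Integration finishes the proof.
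\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We use the pair $(P,T)$. If $g(t)$ solves \eqref{flow}, so does $cg(t/c)$. Hence it suffices to consider initial metrics in $\Met$.

By Proposition \ref{PY} and the hypothesis, $P\leq Y\leq n\mu$ near $g_E$. Let $\mathcal B\subset\mathcal U$ be a closed $C^k$-ball around $g_E$, so small that this inequality and $\dist<\epsilon$ hold on $\mathcal B\cap\Met$. Let $\|g(0)-g_E\|_{C^{k+2}}<\gamma$. For small $\gamma$, Lemma \ref{short} (iii) shows that $\|g(t)-g_E\|_{C^k}\leq C\gamma$ on $[0,1]$. In particular $|D(1)|\leq C\gamma$.

As long as the flow stays in $\mathcal B$, the function $D$ is nonpositive and nondecreasing. Since $\dot g=-2A$, Lemmas \ref{length} and \ref{norms} give, for $t\geq1$,
\[
\|g(t)-g_E\|_{C^k}\leq C\gamma+C|D(1)|^\theta\leq C\gamma+C\gamma^\theta .
\]
For small $\gamma$, the flow thus never reaches the boundary of $\mathcal B$. By Lemma \ref{short} (i), it exists for all time.

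The same two lemmas show that $\int_t^\infty\|\dot g\|_{C^m}\leq C|D(t)|^\theta$ for every $m$ and $t\geq1$. So $g(t)$ converges in $C^\infty$ to a metric $g_\infty\in\mathcal B$. As $\|T\|_{C^0}$ is integrable in time, $g_\infty$ is Einstein. Finally, $\dot D\geq c|D|^{2\beta}$ implies $|D(t)|\leq Ct^{-1/(2\beta-1)}$, which gives the polynomial rate.
\end{proof}

\begin{thm}[Dynamical instability]\label{unstable}
If $g_E$ is not a local maximizer of $\Lambda$, then it is dynamically unstable, and the convergence modulo diffeomorphisms holds in $C^\infty$.
\end{thm}

\begin{proof}
We use the second pair. Take solutions $g_i(t)\in\Met$ of \eqref{flow} with $g_i(0)\to g_E$ in $C^{2,\alpha}$ and $D_i(0)>0$. By Lemma \ref{short}, $\dist(g_i(t))\to0$ uniformly on $[0,1]$. After pulling back each solution by a fixed diffeomorphism, we also have $g_i(1)\to g_E$ in $C^\infty$. By \eqref{monL}, $D_i$ remains positive.

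For $t\geq1$, let $\tilde g_i(t)$ be the pullback of $g_i(t)$ by the flow of $-\grad f_{g_i(t)}$ which is the identity at $t=1$. It solves
\begin{equation}\label{mod}
\partial_t\tilde g=-2A(\tilde g).
\end{equation}
By Lemma \ref{short} (i), it exists as long as $\|\tilde g_i(t)-g_E\|_{C^{2,\alpha}}\leq\epsilon/2$. During this time $D_i$ is bounded and $\dot D_i\geq cD_i^{2\beta}$. So there is a first time $t_i<\infty$ at which this norm equals $\epsilon/2$.

For $t\in[1,t_i]$, Lemmas \ref{length} and \ref{norms} give
\begin{equation}\label{back}
\|\tilde g_i(t)-g_i(1)\|_{C^m}\leq C_mD_i(t)^\theta,\qquad D_i(t)^{1-2\beta}\geq c\,(t_i-t),
\end{equation}
with constants independent of $i$. The second inequality comes from integrating $\dot D_i\geq cD_i^{2\beta}$ over $[t,t_i]$. The first, with $t=t_i$ and $m=3$, shows that $D_i(t_i)\geq c_0>0$ for large $i$. It follows that $t_i\to\infty$. Indeed, along a subsequence with bounded $t_i$, repeated use of Lemma \ref{short} (i) would give $\dist(g_i(t_i))\to0$, and so $D_i(t_i)\to0$.

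By \eqref{back}, \eqref{mod} and Lemma \ref{fg}, the curves $t\mapsto\tilde g_i(t_i+t)$ and their time derivatives are bounded in every $C^m$. By the Arzelà--Ascoli theorem, a subsequence converges in every $C^m$, locally uniformly in $t$, to a solution $\tilde g(t)$ of \eqref{mod} on $(-\infty,0]$. In the limit we obtain
\[
\|\tilde g(t)-g_E\|_{C^m}\leq C_m|t|^{-\theta/(2\beta-1)},\qquad\Lambda(\tilde g(0))\geq n\mu+c_0 .
\]
The pullback of $\tilde g(t)$ by the flow of $\grad f_{\tilde g(t)}$ solves \eqref{flow}, and it converges to $g_E$ modulo diffeomorphisms as $t\to-\infty$. Since $\Lambda$ is not constant along it, it is not stationary, even modulo diffeomorphisms.
\end{proof}

\noindent
Theorem \ref{Thm2} follows from Proposition \ref{notmax} and Theorem \ref{unstable}.

\section{Dynamical instability of the complex projective space}

\begin{proof}[Proof of Theorem \ref{Thm3}]
We apply Lemma \ref{conf} with $\kappa=2\mu$, so that $a=n-2$. Let $dV$ refer to $g_E$, and recall that $\int_Mv\dv=\int_Mf\dv=0$. Then
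\[
d\rho=(1+2tv+O(t^2))\dv,\qquad\langle\cdot,\cdot\rangle_{g_t}\,d\rho=(1+O(t^2))\langle\cdot,\cdot\rangle_{g_E}\dv
\]
on one-forms. Moreover $F=n\mu+O(t^2)$ because $\scal'$ has mean zero, and $\bar v\int_Mf\,d\rho=O(t^3)$. Hence the integral in \eqref{confL} equals
\[
2\mu\int_Mvf\dv-2\mu\int_Mvf\,(1+2tv)\dv+O(t^3)=-4\mu(n-2)t^2\int_Mv^3\dv+O(t^3).
\]
So $\Lambda(g_t)=n\mu+\frac83\mu(n-2)t^3\int_Mv^3\dv+O(t^4)$. This exceeds $n\mu$ for small $t$ of the appropriate sign, and Theorem \ref{unstable} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CPn}]
The quotient metric on $\CP^m=S^{2m+1}/S^1$ has $\mu=2(m+1)$. The harmonic quadratic polynomial $|z_0|^2-\frac1{m+1}|z|^2$ on $\mathbb C^{m+1}$ descends to a function $v$ with $\Delta v=4(m+1)v=2\mu v$. The mean of $|z_0|^{2j}$ over the unit sphere is $\frac{j!\,m!}{(m+j)!}$. So the mean of $v^3$ is
\[
\frac{2m(m-1)}{(m+1)^3(m+2)(m+3)},
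\]
which is positive for $m\geq2$.
\end{proof}

\appendix
\section{Standard estimates for the flow}
The first lemma goes back to \cite[Section 14]{Ham82}. The second is the usual continuous dependence and smoothing for the Ricci flow.

\begin{lem}\label{norms}
Let $g(t)$, $t\in[t_0,t_1]$, be a curve of smooth metrics, and put $\ell=\int_{t_0}^{t_1}\|\dot g\|_{C^m(g(t))}\,dt$. Then $\int_{t_0}^{t_1}\|\dot g\|_{C^m}\,dt\leq C\ell$. The constant depends only on $m$ and on upper bounds for $\ell$, $\|g(t_0)\|_{C^m}$ and $\|g(t_0)^{-1}\|_{C^0}$.
\end{lem}

\begin{proof}
We have $e^{-\ell}g(t_0)\leq g(t)\leq e^{\ell}g(t_0)$, which settles the case $m=0$. By induction, $g(t)$ is bounded in $C^{m-1}$. The connections of $g$ and $g_E$ differ by a tensor of the form $g^{-1}*\nabla^{g_E}g$, so
\[
\|\dot g\|_{C^m}\leq C(1+\|g\|_{C^m})\|\dot g\|_{C^m(g)} .
\]
Gronwall's inequality bounds $\|g\|_{C^m}$, and the claim follows.
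\end{proof}

\begin{lem}[Estimates for $t\leq1$]\label{short}
There are constants $\epsilon_0,C,C_m>0$ such that the following holds for $g(0)\in\Met$ with $\dist(g(0))<\epsilon\leq\epsilon_0$.
\begin{itemize}
\item[(i)] The solution of \eqref{flow} exists on $[0,1]$, and $\dist(g(t))\leq C\epsilon$ there.
\item[(ii)] The metric $g(1)$ is isometric to a metric $g'$ with $\|g'-g_E\|_{C^m}\leq C_m\epsilon$ for all $m$.
\item[(iii)] If $k\geq2$ and $\gamma=\|g(0)-g_E\|_{C^{k+2}}$ is small enough, then $\|g(t)-g_E\|_{C^k}\leq C(k)\gamma$ on $[0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bar g(t)$ solve DeTurck's modification \cite{DeT83} of \eqref{flow} with background metric $g_E$. Then $\bar g(t)$ is isometric to the solution of \eqref{flow} with the same initial value. The modified equation is strictly parabolic and has $g_E$ as a fixed point. The spatially constant coefficient $r$ is of lower order, since after an integration by parts it involves only first derivatives of the metric.

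Let $l\geq2$ and let $\|\bar g(0)-g_E\|_{C^{l,\alpha}}$ be small, depending on $l$. By parabolic Schauder theory, $\bar g$ exists on $[0,1]$ and
\[
\|\bar g(t)-g_E\|_{C^{m,\alpha}}\leq C(l,m)\,t^{-(m-l)/2}\,\|\bar g(0)-g_E\|_{C^{l,\alpha}}\qquad\text{for all }m\geq l .
\]
The case $l=2$, applied to a suitable pullback of $g(0)$, gives (i) and (ii). The case $l=k+1$, with $m=k+1$ and $m=k+2$, gives the diffeomorphism invariant estimate $\|T\|_{C^k(g(t))}\leq C\gamma t^{-1/2}$. This is integrable in $t$, so (iii) follows from Lemma \ref{norms}.
\end{proof}

\end{document}
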